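\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[H\"older attractors for the damped-driven Euler system]
{Strong H\"older attractors for the damped-driven Euler system in
$\mathbb R^2$: the exact range of exponents}
\author{Claude}
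\date{Autonomous unpublished manuscript}

\begin{abstract}
The damped and driven Euler equations in the plane are known to have a
strong global attractor in the spaces of finite energy fields with
vorticity in $L^2\cap L^p$, $2\le p<\infty$. For every damping
coefficient $r>0$ and every force with curl of H\"older class
$C^\sigma$, we prove that the velocity is uniformly Lipschitz on this
attractor. Hence the maximal Lyapunov exponent $\Lambda$ of the particle
paths is finite. For $0\le s<\sigma$ the attractor is compact and
attracting in the $C^s$-norm of the vorticity if and only if
$s\Lambda<r$. The $L^p$-theorem is extended to $1\le p\le\infty$, with a
uniformly continuous curl of the force for $p=\infty$. Examples show
that this last condition cannot be dropped, and that no H\"older
exponent serves all smooth forces.
\end{abstract}

\maketitle

\section{Introduction}\label{Sec0}

This paper is concerned with the Euler equations with linear friction
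and a stationary force,
\begin{equation}\label{E}
\begin{cases}
\partial_t u+(u,\nabla)u+\nabla P+ru=g(x),\\
\operatorname{div}u=0,\quad u(0)=u_0,
\end{cases}
\qquad x\in\R^2 .
\end{equation}
The term $ru$, $r>0$, models bottom friction in large scale flows of the
ocean and the atmosphere \cite{Ped}. Early mathematical work on the
stationary problem includes \cite{BCT,Sau}. Throughout we write
$\omega=\curl u$ and $f=\curl g$.

Attractors for \eqref{E} were first obtained in weak topologies
\cite{Il,BFl,CV}. Strong attraction in $H^1$ was proved in \cite{CVZ} on
the torus for bounded $f$. The starting point of the present paper is
the theorem of Chepyzhov, Ilyin and Zelik \cite{CIZ}. For every
$g\in H^1(\R^2)$ it provides a strong global attractor $\cA$ and a
strong trajectory attractor in $H^1$. If $f\in L^p$, $2\le p<\infty$,
then compactness and attraction also hold in the $L^p$-norm of the
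vorticity. Bounded domains are treated in \cite{CIZ2}, and solutions of
infinite energy in~\cite{CZ}.

None of these results gives strong attraction at $p=\infty$, or any
continuity of the vorticity on $\cA$. Chepyzhov and Zelik
\cite[Introduction]{CZ} pointed out that no method was known for getting
more regularity on the attractor than boundedness of $\omega$. The
obstacle is that the classical estimate for a H\"older norm $y(t)$ of
the vorticity has the form
$$
y'\le\bigl(C\ln(2+y)-r\bigr)y+C .
$$
This permits double exponential growth, which does occur for $r=0$, see
\cite{KS,ChZh}. Accordingly, the bounds for $\nabla\omega$ obtained by
Bessaih and Ferrario \cite{BFe} for the randomly forced equation are not
uniform in time. Bai, Feng and Zhao \cite{BFZ} recently proved a uniform
bound on the torus, under the assumption that the damping is large
compared with the data.

We show that no such assumption is needed for H\"older regularity. For
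all $r>0$ and all forces with Dini continuous curl,
\begin{equation}\label{Rg}
\sup_{u\in\cA}\|\nabla u\|_{L^\infty}\le R_g:=
\frac{c_1}{r}\bigl(\|g\|_{L^2}+\|f\|_{L^\infty}+J(f)\bigr)
\exp\frac{c_1\|f\|_{L^\infty}}{r^2},
\end{equation}
where $c_1$ is an absolute constant and $J(f)$ is the Dini integral of
$f$. Hence the maximal exponential rate $\Lambda$ at which the flows on
$\cA$ separate fluid particles satisfies $\Lambda\le R_g$. Our main
result, Theorem~\ref{T:main}, says that if $f\in C^\sigma$ and
$0\le s<\sigma$, then $\cA$ is the global attractor in the $C^s$-norm of
the vorticity if and only if
\begin{equation}\label{crit}
s\Lambda<r .
\end{equation}
In particular, for every $r>0$ and every force with H\"older curl, the
$W^{1,p}$-attractor of \cite{CIZ} is the attractor in
$H^1\cap C^{1,\alpha}$ for some $\alpha>0$.

The role of the ratio $r/\Lambda$ is anticipated in the physics
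literature. Bernard \cite{Ber} and Nam, Ott, Antonsen and Guzdar
\cite{NOAG} argued that under friction the small scale vorticity behaves
like a decaying passive scalar in a smooth flow. Estimate \eqref{Rg}
supplies the Lipschitz bound on which this picture rests. Two of our
auxiliary arguments adapt known ideas. Lemma~\ref{L:lin} is a standard
type of estimate for transfer operators, cf.~\cite{GL}. The necessity of
\eqref{crit} uses a small perturbation placed where the flow map has
large gradient, as in Koch \cite{Koch} and Bourgain and Li \cite{BL}.

Section~\ref{Sec1} fixes the notation and states the results taken from
\cite{CIZ} and~\cite{DL}.

Section~\ref{Sec2} contains the proof of \eqref{Rg}, and of a similar
bound for every solution with Dini initial vorticity. Each length scale
is labelled by the time that two particles need to separate from this
scale to distance one. In this variable the modulus of continuity of the
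vorticity obeys a linear estimate, which can be integrated.

Section~\ref{Sec3} extends the $L^p$-theorem of \cite{CIZ} to
$1\le p\le\infty$.

Section~\ref{Sec4} is devoted to the criterion \eqref{crit}, for both
the global and the trajectory attractor.

Section~\ref{Sec5} gives two examples. In the first, $f\in C_0^\infty$
and $\cA$ contains a stationary solution whose vorticity is not in
$C^s$, for a prescribed $s>0$. In the second, $f$ is merely bounded and
there is no compact attracting set for $p=\infty$.

\section{Weak solutions and the $H^1$-attractor}\label{Sec1}

Let $\|\cdot\|$ be the norm of $L^2(\R^2)$, and let $\cH^1$ be the space
of divergence free fields in $H^1(\R^2)^2$. We put
$x^\perp=(-x_2,x_1)$ and $\nabla^\perp=(-\partial_2,\partial_1)$.
Matrices and multilinear forms carry the operator norm.

Set $|\varphi|_0=\|\varphi\|_{L^\infty}$. For $s=k+\beta$, with an
integer $k\ge0$ and $0<\beta\le1$, set
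$$
[\varphi]_s=\sup_{x\ne y}
\frac{|D^k\varphi(x)-D^k\varphi(y)|}{|x-y|^\beta},\qquad
|\varphi|_s=\sum_{j=0}^k|D^j\varphi|_0+[\varphi]_s .
$$
The space with norm $|\cdot|_s$, $s\ge0$, is denoted by $W^{s,\infty}$.
It is the space called $C^s$ above; for integer $s$ it consists of the
functions with $s$ bounded derivatives. We need the interpolation
inequalities
\begin{equation}\label{interp}
|\varphi|_s\le C|\varphi|_0^{1-s/s'}|\varphi|_{s'}^{s/s'},\qquad
|\varphi|_0\le C\|\varphi\|^{\frac{s'}{s'+1}}
|\varphi|_{s'}^{\frac1{s'+1}},\qquad 0\le s<s' .
\end{equation}

Our phase spaces are
$$
\cX_p=\{u\in\cH^1:\ \curl u\in L^p\},\qquad
\cY^s=\{u\in\cH^1:\ \curl u\in W^{s,\infty}\},
$$
with norms $\|u\|_{H^1}+\|\curl u\|_{L^p}$ and
$\|u\|_{H^1}+|\curl u|_s$. Thus $\cY^0=\cX_\infty$, and $\cX_p$ is the
space $\cH^1\cap\mathcal E_p$ of \cite{CIZ}. By the interior estimates
for the Laplacian,
\begin{equation}\label{Sch}
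|u|_{s'}\le C\|u\|_{\cY^s}\qquad\text{for }s'<s+1 .
\end{equation}
For non-integer $s$ one may take $s'=s+1$, so that
$\cY^s=\cH^1\cap C^{s+1}$.

Let $g\in\cH^1$. A \emph{solution} is a field
$u\in L^\infty_{\rm loc}([0,\infty);\cH^1)$ that satisfies \eqref{E}
against divergence free test functions. We write $S(t)B$ for the set of
values at time $t$ of all solutions starting in $B$. The \emph{kernel}
$\cK$ is the set of solutions defined on $\R$ and bounded in $\cH^1$,
and
$$
\cA=\{U(0):\ U\in\cK\}.
$$

\begin{theorem}[{\cite[Sections 2--5]{CIZ}}]\label{T:CIZ}
Let $g\in\cH^1$. Every $u_0\in\cH^1$ is the initial value of a solution.
Every solution is continuous with values in $\cH^1$ and satisfies
\begin{gather}
\|u(t)\|\le e^{-rt}\|u(0)\|+(1-e^{-rt})\|g\|/r,\label{energy}\\
\partial_t\omega+\operatorname{div}(u\omega)+r\omega=f.\label{vort}
\end{gather}
If $u_n$ are solutions with $u_n(0)$ bounded in $\cH^1$ and
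$t_n\to\infty$, then there is $U\in\cK$ such that, along a subsequence,
\begin{equation}\label{traj}
\sup_{0\le t\le T}\|u_n(t_n+t)-U(t)\|_{H^1}\to0
\qquad\text{for all }T>0 .
\end{equation}
\end{theorem}

By the results of DiPerna and Lions
\cite[Theorems II.2 and III.2]{DL}, a solution $u$ generates a flow of
measure preserving maps $X_{\tau,t}$. Here $X_{\tau,t}(x)$ is the
position at time $\tau$ of the particle that is at $x$ at time $t$. The
linear equation \eqref{vort} has a unique solution in
$L^\infty_{\rm loc}(L^2)$ with given initial value, namely
\begin{equation}\label{Duh}
\omega(t)=e^{-r(t-t_0)}\omega(t_0)\circ X_{t_0,t}
+\int_0^{t-t_0}e^{-r\tau}f\circ X_{t-\tau,t}\,d\tau .
\end{equation}
For $u\in\cK$ we may let $t_0\to-\infty$ in $L^2$, which gives
\begin{equation}\label{DuhK}
\omega(t)=\int_0^{\infty}e^{-r\tau}f\circ X_{t-\tau,t}\,d\tau .
\end{equation}
Hence, for $1\le p\le\infty$,
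\begin{equation}\label{Lp}
\|\omega(t)\|_{L^p}\le
\max\bigl(\|\omega(0)\|_{L^p},\|f\|_{L^p}/r\bigr),
\end{equation}
while on $\cK$ we have $\|\omega(t)\|_{L^p}\le\|f\|_{L^p}/r$ and
$\|u(t)\|\le\|g\|/r$.

If $u,\tilde u$ are solutions and $|\nabla\tilde u|_0\le R$ between the
times $\tau$ and $t$, taken in either order, then the energy identity
for $u-\tilde u$ yields
\begin{equation}\label{stab}
\|u(t)-\tilde u(t)\|\le e^{(R+r)|t-\tau|}\|u(\tau)-\tilde u(\tau)\| .
\end{equation}

\begin{definition}
Let $Z$ be one of the spaces $\cX_p$, $\cY^s$. We say that $\cA$ is the
\emph{global attractor in $Z$} if $\cA$ is a compact subset of $Z$ and
$$
\dist_Z(S(t)B,\cA)\to0\qquad\text{as }t\to\infty
$$
for every bounded $B\subset Z$, where $\dist_Z$ is the Hausdorff
semidistance. We say that $\mathfrak A=\cK|_{[0,\infty)}$ is the
\emph{strong trajectory attractor in $Z$} if, in addition, \eqref{traj}
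holds in the norm of $Z$ whenever $u_n(0)$ is bounded in $Z$.
\end{definition}

Since $\cA\subset S(t)\cA$, such an attractor is automatically the
smallest compact attracting set.

\begin{lemma}\label{L:crit}
Let $\cA$ be bounded in $Z$. Suppose that $\{u_n(t_n)\}$ is precompact
in $Z$ whenever $u_n$ are solutions with $u_n(0)$ bounded in $Z$,
$t_n\to\infty$, and $u_n(t_n)$ converges in $\cH^1$. Then $\cA$ and
$\mathfrak A$ are the global and the strong trajectory attractors in $Z$.
\end{lemma}

\begin{proof}
Let $u_n(0)$ be bounded in $Z$ and $t_n\to\infty$, and pass to a
subsequence satisfying \eqref{traj}. If $\tau_n\to\tau$ in $[0,T]$, then
$u_n(t_n+\tau_n)\to U(\tau)$ in $\cH^1$, and therefore in $Z$. The
choice $\tau_n=0$ proves attraction. It also proves compactness, because
every sequence in $\cA$ has the form $u_n(n)$ with $u_n\in\cK$.
Compactness implies $U(\tau_n)\to U(\tau)$ in $Z$. So
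$\|u_n(t_n+\tau_n)-U(\tau_n)\|_Z\to0$, and this gives \eqref{traj} in
$Z$.
\end{proof}

The negative results will rely on the following observation.

\begin{lemma}\label{L:2d}
Let $s\ge0$ and let $\cC\subset\cY^s$ be compact. If $v_n\to v$ in $L^2$
and $\dist_{\cY^s}(v_n,\cC)\le\delta$ for all $n$, then
$\limsup\|v_n-v\|_{\cY^s}\le2\delta$.
\end{lemma}

\begin{proof}
Every subsequence has a further subsequence along which
$\limsup\|v_n-z\|_{\cY^s}\le\delta$ for some $z\in\cC$. The norm is
lower semicontinuous under convergence in distributions, so
$\|v-z\|_{\cY^s}\le\delta$.
\end{proof}

\section{Vorticity equation and uniform Lipschitz estimate}\label{Sec2}

For $\varphi\in L^\infty$ we write the modulus of continuity and the
Dini integral on a logarithmic scale:
$$
m_\varphi(\ell)=\sup_{|z|\le e^{-\ell}}|\varphi(\cdot+z)-\varphi|_0,
\qquad J(\varphi)=\int_0^\infty m_\varphi(\ell)\,d\ell .
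$$
If $J(\varphi)<\infty$, then $\varphi$ is uniformly continuous. For
$0<s\le1$ we have $J(\varphi)\le[\varphi]_s/s$. We begin with a form of
a classical potential estimate.

\begin{lemma}\label{L:inc}
There is an absolute constant $c_0$ such that for $u\in\cY^0$ and
$|x-y|=e^{-L}$, $L\ge0$,
$$
|u(x)-u(y)|\le c_0|x-y|
\Bigl(\|u\|+|\omega|_0+\int_0^Lm_\omega(\ell)\,d\ell\Bigr).
$$
\end{lemma}

\begin{proof}
Let $K(z)=z^\perp/(2\pi|z|^2)$ be the Biot--Savart kernel. Take
$\chi\in C_0^\infty(\frac12,1)$ with $\int\chi(\rho)\,d\rho/\rho=1$, and
put
$$
k_\ell(z)=K(z)\chi(e^\ell|z|),\qquad
\widetilde K=K-\int_0^\infty k_\ell\,d\ell .
$$
The kernel $\widetilde K$ is smooth and equals $K$ for $|z|\ge1$, so its
first and second derivatives are in $L^2$. The identity
$$
u=\bigl(\partial_1\widetilde K*u^2-\partial_2\widetilde K*u^1\bigr)
+\int_0^\infty k_\ell*\omega\,d\ell
$$
holds for divergence free $u\in C_0^\infty$, and by density on $\cH^1$.
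The term in brackets has Lipschitz constant at most $C\|u\|$.

The kernels $k_\ell$ and $\nabla k_\ell$ have mean zero and are
supported in $|z|\le e^{-\ell}$. Their $L^1$-norms are at most
$Ce^{-\ell}$ and $C$, respectively. Therefore
$$
|\nabla(k_\ell*\omega)|_0\le Cm_\omega(\ell),\qquad
|k_\ell*\omega|_0\le Ce^{-\ell}|\omega|_0 .
$$
It remains to use the first bound for $\ell\le L$ and the second for
$\ell>L$.
\end{proof}

In particular, a solution with bounded vorticity is bounded, continuous
in $(t,x)$, and log-Lipschitz in $x$. Its flow is then the classical
flow of homeomorphisms, as in Yudovich's theory \cite{Yud}.

\begin{theorem}\label{T:Lip}
Let $g,u(0)\in\cY^0$, and set
\begin{gather*}
E=\max\bigl(\|u(0)\|,\|g\|/r\bigr),\qquad
M=\max\bigl(|\omega(0)|_0,|f|_0/r\bigr),\\
J=J(\omega(0))+J(f)/r .
\end{gather*}
If $J<\infty$, then for all $t\ge0$
\begin{equation}\label{Lip}
|\nabla u(t)|_0\le ec_0(E+M+J)\exp(2c_0M/r).
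\end{equation}
If $g\in\cY^0$ and $J(f)<\infty$, then every $u\in\cK$ satisfies
\eqref{Lip} for all $t\in\R$ with $E=\|g\|/r$, $M=|f|_0/r$, $J=J(f)/r$.
Thus \eqref{Rg} holds with $c_1=ec_0$.
\end{theorem}

\begin{proof}
By \eqref{energy} and \eqref{Lp}, $\|u(t)\|\le E$ and
$|\omega(t)|_0\le M$. We may assume that $a_0:=c_0(E+M+J)$ is positive.
For $L\ge0$ define
$$
\mu(L)=\sup_{t\ge0}m_{\omega(t)}(L),\quad
a(L)=a_0+c_0\int_0^L\mu(\ell)\,d\ell,\quad
\Theta(L)=\int_0^L\frac{d\ell}{a(\ell)} .
$$
The function $\mu$ is non-increasing and at most $2M$, so these
quantities are finite. Also $\Theta(L)\le L/a_0$. By Lemma~\ref{L:inc},
\begin{equation}\label{aL}
|u(t,x)-u(t,y)|\le a(L)|x-y|\qquad\text{if }|x-y|=e^{-L}.
\end{equation}
So it suffices to bound $a(L)$ independently of $L$.

\emph{Step 1: separation of particles.} Fix $t\ge0$ and two points with
$0<|x-y|\le e^{-L}$. Define $\ell(\tau)$ by
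$$
e^{-\ell(\tau)}=|X_{t-\tau,t}(x)-X_{t-\tau,t}(y)| .
$$
As long as $\ell(\tau)\ge0$, inequality \eqref{aL} gives
$|\ell'|\le a(\ell)$, and hence
$\Theta(\ell(\tau))\ge\Theta(L)-\tau$. Thus $\ell$ cannot vanish before
$\tau=\Theta(L)$, and
\begin{equation}\label{sep}
\ell(\tau)\ge a_0\Theta(\ell(\tau))\ge a_0(\Theta(L)-\tau),
\qquad 0\le\tau\le\min(t,\Theta(L)).
\end{equation}

\emph{Step 2: oscillation of the vorticity.} Put
$$
b(\xi)=\begin{cases}
2M,&\xi<0,\\
\max\bigl(m_{\omega(0)}(a_0\xi),\,m_f(a_0\xi)/r\bigr),&\xi\ge0 .
\end{cases}
$$
This function is non-increasing on $\R$, and
$\int_0^\infty b\,d\xi\le J/a_0$. From \eqref{Duh} with $t_0=0$ and from
\eqref{sep},
$$
|\omega(t,x)-\omega(t,y)|\le e^{-rt}b(\Theta(L)-t)
+r\int_0^te^{-r\tau}b(\Theta(L)-\tau)\,d\tau .
$$
By monotonicity of $b$, the first term does not exceed
$r\int_t^\infty e^{-r\tau}b(\Theta(L)-\tau)\,d\tau$. Consequently,
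\begin{equation}\label{mu}
\mu(L)\le r\int_0^\infty e^{-r\tau}b(\Theta(L)-\tau)\,d\tau .
\end{equation}

\emph{Step 3: integration over the scales.} We have
$(\ln a)'=c_0\mu\,\Theta'$ almost everywhere. Insert \eqref{mu} and take
$\xi=\Theta(\ell)$ as the variable of integration:
\begin{align*}
\ln\frac{a(L)}{a_0}
&\le c_0r\int_0^\infty e^{-r\tau}\int_0^\infty b(\xi-\tau)\,d\xi\,d\tau\\
&\le c_0r\int_0^\infty e^{-r\tau}\Bigl(2M\tau+\frac J{a_0}\Bigr)d\tau
\le\frac{2c_0M}{r}+1 .
\end{align*}
Together with \eqref{aL}, this proves \eqref{Lip}.

For $u\in\cK$ take the supremum in $\mu$ over $t\in\R$, and omit
$m_{\omega(0)}$ from the definition of $b$. Then \eqref{sep} holds for
$0\le\tau\le\Theta(L)$, and \eqref{mu} follows directly from
\eqref{DuhK}. Step 3 is unchanged.
\end{proof}

By \eqref{stab}, the solutions in Theorem~\ref{T:Lip} are determined by
their initial values.

\begin{corollary}\label{C:alpha}
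Let $s>0$, $g\in\cY^s$, and let $B\subset\cY^s$ be bounded. There is
$\alpha\in(0,\min(s,1))$ such that the solutions starting in $B$ and the
elements of $\cK$ stay for all times in one bounded subset of
$\cY^\alpha$.
\end{corollary}

\begin{proof}
By Theorem~\ref{T:Lip} all these solutions satisfy $|\nabla u|_0\le R$
with a common $R$. So $X_{t-\tau,t}$ has Lipschitz constant at most
$e^{R\tau}$. If $\alpha R<r$, then \eqref{Duh} gives
$$
[\omega(t)]_\alpha\le[\omega(0)]_\alpha+\frac{[f]_\alpha}{r-\alpha R}.
$$
On $\cK$, formula \eqref{DuhK} gives the same bound without the first
term.
\end{proof}

\begin{definition}\label{D:Lambda}
Let $g\in\cY^0$ and $J(f)<\infty$. Denote by $X^U$ the flow of
$U\in\cK$. The \emph{maximal Lagrangian Lyapunov exponent} of the
attractor is
$$
\Lambda=\lim_{t\to\infty}\frac1t\ln N(t),\qquad
N(t)=\sup_{U\in\cK}|DX^U_{0,t}|_0 .
$$
\end{definition}

The flows preserve area, so $1\le N(t)\le e^{R_gt}$ by \eqref{Rg}. The
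kernel is invariant under time shifts, so $N(t+\tau)\le N(t)N(\tau)$. By
subadditivity the limit exists and equals the infimum over $t>0$. Hence
\begin{equation}\label{N}
0\le\Lambda\le R_g,\qquad N(t)\ge e^{\Lambda t}\quad\text{for all }t>0 .
\end{equation}

\section{Strong attractors for vorticity in $L^p$,
$1\le p\le\infty$}\label{Sec3}

For $2\le p<\infty$ the next theorem is due to \cite{CIZ}. The proof
below uses only the case $p=2$, that is, Theorem~\ref{T:CIZ}.

\begin{theorem}\label{T:Lp}
Let $1\le p\le\infty$ and $g\in\cX_p$. If $p=\infty$, assume also that
$f$ is uniformly continuous. Then $\cA$ and $\mathfrak A$ are the global
and the strong trajectory attractors in $\cX_p$.
\end{theorem}

\begin{proof}
By \eqref{DuhK}, $\cA$ is bounded in $\cX_p$. Let $u_n,t_n$ be as in
Lemma~\ref{L:crit}, and let $X^n$ be the flow of $u_n$. We must show
that $\{\omega_n(t_n)\}$ is precompact in $L^p$.

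Given $\eps>0$, choose $\tilde f\in C_0^\infty$ with
$\|f-\tilde f\|_{L^p}\le r\eps$. This is possible also for $p=\infty$,
because a uniformly continuous function in $L^2$ tends to zero at
infinity. Using \eqref{Lp}, choose $T$ with
$e^{-rT}\sup_{n,t}\|\omega_n(t)\|_{L^p}\le\eps$. For $t_n\ge T$, formula
\eqref{Duh} gives
\begin{equation}\label{approx}
\|\omega_n(t_n)-w_n\|_{L^p}\le2\eps,\qquad
w_n=\int_0^Te^{-r\tau}\tilde f\circ X^n_{t_n-\tau,t_n}\,d\tau .
\end{equation}
The functions $w_n$ are uniformly bounded.

Let $p<\infty$. Since the flows preserve measure, \eqref{energy} implies
$\|X^n_{t_n-\tau,t_n}-\mathrm{id}\|\le CT$ for $\tau\le T$. So the set
of points displaced by more than $\rho$ has measure at most
$(CT/\rho)^2$. If $\tilde f$ is supported in $|x|\le\rho_0$, it follows
that
$$
\|w_n\|_{L^p(|x|>\rho_0+\rho)}\le r^{-1}|\tilde f|_0(CT/\rho)^{2/p}.
$$
As $\eps$ in \eqref{approx} is arbitrary, the family
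$|\omega_n(t_n)|^p$ is uniformly integrable and tight. The sequence
$\omega_n(t_n)$ converges in $L^2$, hence in measure. By Vitali's
theorem it converges in $L^p$.

Let $p=\infty$. By \eqref{Sch} and Lemma~\ref{L:inc}, the fields $u_n$
are uniformly bounded and uniformly log-Lipschitz. So the maps
$X^n_{t_n-\tau,t_n}$, $\tau\le T$, are equicontinuous and move points by
a bounded distance. The functions $w_n$ are therefore equicontinuous and
supported in a fixed ball, and they form a precompact set in $L^\infty$.
By \eqref{approx}, $\{\omega_n(t_n)\}$ is totally bounded in $L^\infty$.
\end{proof}

\section{Strong global and trajectory attractors in H\"older
spaces}\label{Sec4}

We come to the main theorem.

\begin{theorem}\label{T:main}
Let $r>0$, $\sigma>0$ and $g\in\cY^\sigma$. Then
$\Lambda\le R_g<\infty$. For $0\le s<\sigma$, the set $\cA$ is the
global attractor in $\cY^s$ if and only if $s\Lambda<r$. In that case
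$\mathfrak A$ is the strong trajectory attractor in $\cY^s$.
\end{theorem}

The proof is given after two lemmas and two propositions.

\begin{lemma}\label{L:lin}
Let $s>0$, $T>0$, and let $|u(t)|_{\max(s,1)}\le R$ on a time interval
$I$. Then for $\tau,t\in I$ with $0\le t-\tau\le T$,
\begin{equation}\label{comp}
|\varphi\circ X_{\tau,t}|_s\le C(s,R,T)|\varphi|_s .
\end{equation}
Suppose also that $|DX_{t,t+T}|_0\le e^{\lambda T}$ whenever
$[t,t+T]\subset I$, where $0\le s\lambda<r$. Then
\begin{equation}\label{decay}
e^{-r(t-\tau)}|\varphi\circ X_{\tau,t}|_s\le
Ce^{-\kappa(t-\tau)}|\varphi|_s
\qquad\text{for all }\tau\le t\text{ in }I,
\end{equation}
with $C,\kappa>0$ depending only on $s,R,T,\lambda,r$.
\end{lemma}

\begin{proof}
Write $s=k+\beta$ and $Y=X_{\tau,t}$, where $0\le t-\tau\le T$. We have
$|DY|_0\le e^{RT}$. If $k\ge1$, then differentiation of the equation of
the flow and Gronwall's lemma also give $|DY|_{s-1}\le C(s,R,T)$. We
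claim that
\begin{equation}\label{chain}
[\varphi\circ Y]_s\le|DY|_0^s\,[\varphi]_s+C|\varphi|_k .
\end{equation}
For $k=0$ this is clear. For $k\ge1$ the chain rule gives
$$
D^k(\varphi\circ Y)=(D^k\varphi\circ Y)[DY,\dots,DY]
+\sum_{1\le j<k}(D^j\varphi\circ Y)\,p_j(DY,\dots,D^kY)
$$
with polynomials $p_j$. In the $\beta$-H\"older seminorm of this
expression, the increment of $D^k\varphi\circ Y$ contributes at most
$[\varphi]_s|DY|_0^{\beta+k}$. All other contributions are at most
$C|\varphi|_k$. This proves \eqref{chain}. Since
$|\varphi\circ Y|_k\le C|\varphi|_k$, we obtain \eqref{comp}.

Now let $Q\varphi=e^{-rT}\varphi\circ X_{t,t+T}$, and fix
$q\in(e^{(s\lambda-r)T},1)$. As $k<s$, \eqref{interp} implies
$|\varphi|_k\le\eps[\varphi]_s+C_\eps|\varphi|_0$ for every $\eps>0$. So
\eqref{chain} yields
$$
[Q\varphi]_s\le q[\varphi]_s+C'|\varphi|_0,\qquad
|Q\varphi|_0=e^{-rT}|\varphi|_0 .
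$$
Choose $A$ with $C'+Ae^{-rT}\le qA$. In the equivalent norm
$[\varphi]_s+A|\varphi|_0$, each such operator $Q$ has norm at most $q$.
To get \eqref{decay}, divide $[\tau,t]$ into intervals of length $T$ and
use \eqref{comp} on the remainder.
\end{proof}

\begin{lemma}\label{L:Lyap}
Let $s>0$, $g\in\cY^s$, let $B\subset\cY^s$ be bounded, and let
$\lambda>\Lambda$. There are $T>0$ and $t_0\ge0$ such that
$$
|DX_{t,t+T}|_0\le e^{\lambda T}
$$
for all solutions starting in $B$ and all $t\ge t_0$. The same holds for
all elements of $\cK$ and all $t\in\R$.
\end{lemma}

\begin{proof}
Choose $T$ with $N(T)<e^{\lambda T}$. This settles the case of $\cK$. If
no $t_0$ exists, there are solutions $u_n$ starting in $B$ and times
$t_n\to\infty$ with $|DX^n_{t_n,t_n+T}|_0>e^{\lambda T}$. We may assume
\eqref{traj}.

By Corollary~\ref{C:alpha}, $u_n$ and $U$ are bounded in $C^{1+\alpha}$
uniformly in $n$ and $t$. By \eqref{interp}, $u_n(t_n+t)\to U(t)$ in
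$W^{1,\infty}$, uniformly for $t\in[0,T]$. Hence the flows converge
uniformly on $[0,T]\times\R^2$. So do the coefficients of the
variational equations $\partial_\tau DX=(\nabla u\circ X)DX$, because
$\nabla U$ is uniformly H\"older. Therefore
$DX^n_{t_n,t_n+T}\to DX^U_{0,T}$ uniformly. This gives
$N(T)\ge e^{\lambda T}$, a contradiction.
\end{proof}

\begin{proposition}\label{P:bound}
Let $s>0$, $g\in\cY^s$, and let $B\subset\cY^s$ be bounded. Then $S(t)B$
is bounded in $\cY^s$ uniformly on finite time intervals. If
$s\Lambda<r$, then the bound is uniform for $t\ge0$, and $\cA$ is
bounded in $\cY^s$.
\end{proposition}

\begin{proof}
By Corollary~\ref{C:alpha} the asserted bounds hold in the norm of
$\cY^\alpha$. Suppose that they hold in $\cY^{s_1}$, where $0<s_1<s$,
and put $s_2=\min(s,s_1+\frac12)$. By \eqref{Sch} the velocities are
bounded in $W^{\max(s_2,1),\infty}$. So Lemma~\ref{L:lin} applies with
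exponent $s_2$.

On finite intervals, the bound in $\cY^{s_2}$ follows from \eqref{Duh}
and \eqref{comp}. If $s\Lambda<r$, take $\lambda>\Lambda$ with
$s\lambda<r$, and take $t_0$ from Lemma~\ref{L:Lyap}. Then \eqref{Duh}
and \eqref{decay} give
$$
|\omega(t)|_{s_2}\le C|\omega(t_0)|_{s_2}+C\kappa^{-1}|f|_{s_2},
\qquad t\ge t_0 .
$$
On $\cK$, formula \eqref{DuhK} gives this bound without the first term.
After finitely many such steps we reach the exponent $s$.
\end{proof}

The next statement goes in the opposite direction.

\begin{proposition}\label{P:low}
For each $s>0$ there is $c(s)>0$ with the following property. Let
$g,u_0\in\cY^s$, let $X$ be the flow of the solution $u$ starting at
$u_0$, and let $B$ be the closed unit ball of $\cY^s$ centred at $u_0$.
Then for every $t>0$ and every non-empty compact $\cC\subset\cY^s$,
\begin{equation}\label{low}
\dist_{\cY^s}(S(t)B,\cC)\ge c(s)e^{-rt}|DX_{0,t}|_0^s .
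\end{equation}
\end{proposition}

\begin{proof}
Fix $v=\nabla^\perp\phi$ with a radial $\phi\in C_0^\infty$, normalized
by $\|v\|_{\cY^s}=1$. Put $\theta=\curl v$ and
$\theta_*(\rho)=\theta(\rho,0)$, $\rho\in\R$. Since $\theta$ is radial,
non-zero and compactly supported, $[\theta_*]_s>0$.

Take any point $y_0$, and set $x_0=X_{0,t}(y_0)$, $A=DX_{0,t}(y_0)$. For
$0<\eps\le1$ let $u_\eps$ be the solution with
$$
u_\eps(0,x)=u_0(x)+\eps^{s+1}v\Bigl(\frac{x-x_0}\eps\Bigr),
$$
and let $X^\eps$ be its flow. Then $u_\eps(0)\in B$. In the rest of the
proof, constants may depend on $t$ but not on $\eps$.

By \eqref{stab}, $\|u_\eps-u\|\le C\eps^{s+2}$ on $[0,t]$. Choose
$\gamma$ with $\max(s,1)<\gamma<s+1$. By Proposition~\ref{P:bound} and
\eqref{Sch}, $|u_\eps-u|_\gamma\le C$ on $[0,t]$. Hence \eqref{interp}
gives
$$
|u_\eps-u|_0\le C\eps^{(s+2)\gamma/(\gamma+1)}\le C\eps^\gamma .
$$
As $u$ is Lipschitz, it follows that
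$|X^\eps_{\tau,t}-X_{\tau,t}|_0\le C\eps^\gamma$ for $0\le\tau\le t$.

The functions $\omega(0)$ and $f$ are H\"older with exponent
$\min(s,1)$, and $\gamma\min(s,1)>s$. Subtracting the formulas
\eqref{Duh} for $u_\eps$ and $u$, we therefore obtain, uniformly in $x$,
$$
(\omega_\eps-\omega)(t,x)=e^{-rt}\eps^s\,
\theta\Bigl(\frac{X^\eps_{0,t}(x)-x_0}{\eps}\Bigr)+o(\eps^s).
$$
Since $\gamma>1$ and $X_{0,t}$ is of class $C^1$, this implies
$$
\eps^{-s}(\omega_\eps-\omega)(t,y_0+\eps z)\to e^{-rt}\theta(Az)
\qquad\text{as }\eps\to0,
$$
locally uniformly in $z$. The seminorm $[\,\cdot\,]_s$ is invariant
under this rescaling and lower semicontinuous under locally uniform
convergence. Thus
$$
\liminf_{\eps\to0}\|u_\eps(t)-u(t)\|_{\cY^s}\ge
e^{-rt}[\theta\circ A]_s\ge e^{-rt}|A|^s[\theta_*]_s .
$$
For the last inequality, restrict $\theta\circ A$ to the line spanned by
a unit vector $z_0$ with $|Az_0|=|A|$.

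On the other hand, $u_\eps(t)\to u(t)$ in $L^2$. Applying
Lemma~\ref{L:2d} and taking the supremum over $y_0$, we get \eqref{low}
with $c(s)=\frac12[\theta_*]_s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
The bound for $\Lambda$ is in \eqref{N}, and the case $s=0$ is contained
in Theorem~\ref{T:Lp}. Let $0<s<\sigma$.

\emph{Sufficiency.} Assume $s\Lambda<r$. By Proposition~\ref{P:bound},
$\cA$ is bounded in $\cY^s$. Let $u_n,t_n$ be as in Lemma~\ref{L:crit}.
Choose $s'$ and $\lambda>\Lambda$ with
$$
s<s'<\min(\sigma,s+1),\qquad s'\lambda<r .
$$
By Proposition~\ref{P:bound} and \eqref{Sch}, the fields $u_n(t)$ are
bounded in $\cY^s$ and in $W^{\max(s',1),\infty}$, uniformly in $n$ and
$t\ge0$. So, with $t_0$ from Lemma~\ref{L:Lyap}, estimate \eqref{decay}
holds on $[t_0,\infty)$ for both exponents $s$ and $s'$.

Write $\omega_n(t_n)=\zeta_n+w_n$, where $\zeta_n$ and $w_n$ are the two
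terms in \eqref{Duh}. Then
$$
\|\zeta_n\|+|\zeta_n|_s\to0,\qquad
|w_n|_{s'}\le C\kappa^{-1}|f|_{s'} .
$$
Since $\omega_n(t_n)$ converges in $L^2$, so does $w_n$. By
\eqref{interp}, $w_n$ is a Cauchy sequence in $W^{s,\infty}$. Hence
$u_n(t_n)$ converges in $\cY^s$, and Lemma~\ref{L:crit} applies.

\emph{Necessity.} Let $\cA$ be the global attractor in $\cY^s$. Its
closed unit neighbourhood $B$ is bounded. Apply Proposition~\ref{P:low}
with $\cC=\cA$ to every $u_0\in\cA$. In view of \eqref{N},
$$
\dist_{\cY^s}(S(t)B,\cA)\ge c(s)e^{-rt}N(t)^s\ge
c(s)e^{(s\Lambda-r)t}.
$$
The left-hand side tends to zero, so $s\Lambda<r$.
\end{proof}

\begin{remark}\label{R:hyp}
The threshold $r/\Lambda$ can be arbitrarily small. Let
$w\in C_0^\infty$ be divergence free, with $w(0)=0$ and
$\nabla w(0)=\operatorname{diag}(\lambda,-\lambda)$, $\lambda>0$. It is
a stationary solution for the force $g=\Pi(w,\nabla)w+rw$, where $\Pi$
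is the Leray projection, and $f\in C_0^\infty$. Its flow satisfies
$|DX_{0,t}|_0\ge e^{\lambda t}$, so $\Lambda\ge\lambda$. For this force,
\eqref{low} shows that $\cY^s$ contains no compact attracting set at all
if $s\lambda\ge r$. With $\cC=\{0\}$ it shows that there is no bounded
absorbing set if $s\lambda>r$.
\end{remark}

\begin{remark}
We do not know whether the exponential in \eqref{Rg} is necessary. Nor
do we exclude, for a general force with $s\Lambda\ge r$, that a proper
subset of $\cA$ attracts the bounded sets of $\cY^s$. By \eqref{low}, a
compact subset cannot do so when $\cA$ is bounded in $\cY^s$.
\end{remark}

\section{Two counterexamples}\label{Sec5}

Remark~\ref{R:hyp} concerns attraction. We now show that the regularity
of the attractor itself is limited as well. We use the following fact
twice. If $\Omega\in L^2$, $\int(1+|x|)|\Omega|\,dx<\infty$ and
$\int\Omega\,dx=0$, then $\widehat\Omega(\xi)=O(|\xi|)$, and hence
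$K*\Omega\in\cH^1$ with a corresponding bound.

\begin{theorem}\label{T:rough}
For all $r>0$ and $s\in(0,1)$ there is $g\in\cH^1$ with
$\curl g\in C_0^\infty(\R^2)$ for which $\cA$ contains a stationary
solution that does not belong to $\cY^s$.
\end{theorem}

\begin{proof}
\emph{Step 1: a background flow.} Take a non-zero $\Omega\in C_0^\infty$
that is odd in $x_1$ and in $x_2$, is non-negative in the first
quadrant, and has support $\Sigma$ disjoint from the axes. Put
$\Psi=\frac1{2\pi}\ln|\cdot|*\Omega$ and $w=\nabla^\perp\Psi$. Then $w$
is an odd field, and
$$
\nabla w(0)=\operatorname{diag}(\lambda,-\lambda),\qquad
\lambda=\frac1\pi\int\frac{y_1y_2}{|y|^4}\,\Omega(y)\,dy>0 .
$$
Multiplying $\Omega$ by a constant, we arrange that $s(\lambda-2)>r$.

The function $\Psi$ vanishes on the axes and at infinity. By the strong
maximum principle it has no zeros off the axes. Choose $d,\rho>0$ such
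that $|\Psi|\ge3d$ on $\Sigma$ and $|\Psi|\le d$ on the disc
$B_\rho=\{|x|\le\rho\}$. Let $h\in C_0^\infty$ be radial, positive for
$0<|x|<\rho$, and zero elsewhere. Let $\eta\in C_0^\infty$ be even and
supported in $\Sigma$, with $\int\eta=r^{-1}\int h$.

\emph{Step 2: a fixed point.} Fix $\delta\in(0,1)$ with
$\delta\operatorname{diam}(\Sigma\cup B_\rho)<d$. Let $\mathcal V$ be
the set of odd divergence free fields with $|v|_1\le\delta$. It is
convex, and compact for locally uniform convergence. For
$v\in\mathcal V$, let $\Phi^v_\tau$ be the flow of $w+v$ and put
$$
\theta_v=\int_0^\infty e^{-r\tau}h\circ\Phi^v_{-\tau}\,d\tau .
$$
Then $\theta_v$ is even, $\int\theta_v=\int\eta$, and
$(w+v,\nabla)\theta_v+r\theta_v=h$ in distributions.

The fields $w+v$ are uniformly bounded and uniformly Lipschitz. Hence
there are $C,\kappa>0$ and $\alpha\in(0,1)$, independent of $v$, such
that
$$
0\le\theta_v(x)\le Ce^{-\kappa|x|},\qquad[\theta_v]_\alpha\le C .
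$$
So the fields $K*(\theta_v-\eta)$ are bounded in $\cY^\alpha$. By
\eqref{Sch}, for small $\eps>0$ the map
$v\mapsto\eps K*(\theta_v-\eta)$ sends $\mathcal V$ into itself. It is
continuous: if $v_n\to v$ in $\mathcal V$, then
$\theta_{v_n}\to\theta_v$ in $L^1\cap L^4$ by dominated convergence, so
$K*\theta_{v_n}\to K*\theta_v$ uniformly.

The Schauder--Tychonoff theorem gives a fixed point $v$. Put $u=w+v$ and
$\theta=\theta_v$. Then $u\in\cY^\alpha$ and
$$
\omega=\Omega_\eps+\eps\theta,\qquad\Omega_\eps=\Omega-\eps\eta .
$$

\emph{Step 3: smoothness of the force.} Let $\psi$ be a stream function
of $u$. By the choice of $\delta$, $|\psi(x)-\psi(y)|>d$ for
$x\in\Sigma$ and $y\in B_\rho$. Since $\psi$ is constant along the
trajectories of $u$, the function $\theta$ vanishes near $\Sigma$.
Therefore $\omega$, and hence $u$, is smooth near $\Sigma$. The field
$u$ is a stationary solution for $g=\Pi(u,\nabla)u+ru\in L^2$, and
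$$
\curl g=(u,\nabla)\Omega_\eps+r\Omega_\eps+\eps h\in C_0^\infty .
$$
Thus $g\in\cH^1$ and $u\in\cA$.

\emph{Step 4: the singularity.} We have $u(0)=0$ and $h(0)=0$, so
$\theta(0)=\omega(0)=0$. The matrix $\nabla u(0)$ is therefore symmetric
and trace free. It differs from $\nabla w(0)$ by less than $1$, so its
eigenvalues are $\pm\lambda'$ with $\lambda'>\lambda-1$. The stable
manifold theorem for $C^1$ fields gives a trajectory $z(t)$ with
$0<|z(0)|<\rho$ and $|z(t)|\le Ce^{-(\lambda-2)t}$.

Since $h\ge0$ and $h(z(0))>0$, we have
$\theta(z(t))\ge e^{-rt}\theta(z(0))>0$. Near the origin
$\omega=\eps\theta$. Hence, with some $c>0$,
$$
\frac{|\omega(z(t))-\omega(0)|}{|z(t)|^s}\ge
c\,e^{(s(\lambda-2)-r)t}\to\infty ,
$$
and $u\notin\cY^s$.
\end{proof}

Finally, the continuity assumption in Theorem~\ref{T:Lp} cannot be
omitted.

\begin{theorem}\label{T:infty}
For every $r>0$ there is $g\in\cX_\infty$ such that no compact subset of
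$\cX_\infty$ attracts all bounded subsets of $\cX_\infty$.
\end{theorem}

\begin{proof}
Take a measurable set $I\subset(0,\infty)$ with
$\int_I(1+\rho)^2d\rho<\infty$ such that both $I$ and its complement
meet every interval in positive measure. A suitable union of Cantor sets
of positive measure has these properties. Put
$$
G=\{x:|x|\in I\},\qquad\Omega=\mathbf 1_G-\eta,\qquad w=K*\Omega,
\qquad g=rw,
$$
where $\eta\in C_0^\infty$ is radial and $\int\Omega=0$. Then
$w\in\cX_\infty$.

Call a field in $\cX_\infty$ \emph{circular} if its vorticity is radial.
Such a field equals $x^\perp|x|^{-2}\int_0^{|x|}\omega(\rho)\rho\,d\rho$.
It is Lipschitz, and its convective term is a gradient. So $w+e^{-rt}v$
is a Lipschitz solution for every circular $v$. By \eqref{stab}, a
solution that is circular at one time is circular at all times.

We claim that a solution with $u(0)\in\cX_\infty$ is circular if, for
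some $T\ge0$,
\begin{equation}\label{close}
|\omega(t)-\Omega|_0\le1/3\qquad\text{for all }t\in[T,T+1].
\end{equation}
Indeed, \eqref{Duh} gives
$|\omega(t)\circ X_{t,T}-\omega(T)|_0\le C(t-T)$, and boundedness of $u$
gives $|\eta\circ X_{t,T}-\eta|_0\le C(t-T)$. Hence
$$
|\mathbf 1_G\circ X_{t,T}-\mathbf 1_G|_0\le2/3+C(t-T).
$$
For $t$ close to $T$ this forces
$\mathbf 1_G\circ X_{t,T}=\mathbf 1_G$ almost everywhere. Then
$\int_G\varphi\circ X_{t,T}\,dx=\int_G\varphi\,dx$ for
$\varphi\in C_0^1$, and differentiation at $t=T$ yields
$$
\int_Gu(T)\cdot\nabla\varphi\,dx=0 .
$$
Write $u(T)=\nabla^\perp\psi$ with $\psi\in C^1$. In polar coordinates
put $\psi_n(\rho)=\int_0^{2\pi}\psi e^{-in\vartheta}d\vartheta$, and
take $\varphi=\zeta(\rho)e^{-in\vartheta}$ with $n\ne0$. The last
identity becomes
$$
\int_I(\psi_n\zeta)'\,d\rho=0\qquad\text{for all }
\zeta\in C_0^1(0,\infty).
$$
If $\psi_n$ had no zeros on some interval, then $\mathbf 1_I$ would be
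constant almost everywhere on it, contrary to the choice of $I$. So
$\psi_n=0$ for all $n\ne0$, and the claim follows.

Fix a non-circular divergence free $v\in C_0^\infty$, and let $u_n$ be
the solution with $u_n(0)=w+v/n$. Suppose that a compact set
$\cC\subset\cX_\infty$ attracts the bounded set $\{u_n(0)\}$. Then there
is $T$ such that $\dist_{\cX_\infty}(u_n(t),\cC)\le1/8$ for all $n$ and
all $t\ge T$. By the claim, \eqref{close} fails for each $u_n$. So there
are $t_n\in[T,T+1]$ with $|\omega_n(t_n)-\Omega|_0>1/3$. But
$u_n(t_n)\to w$ in $L^2$ by \eqref{stab}, and Lemma~\ref{L:2d} gives
$\limsup|\omega_n(t_n)-\Omega|_0\le1/4$. This contradiction completes
the proof.
\end{proof}

\end{document}
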